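\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\CI}{\mathbb{C}_{\infty}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fd}{\mathfrak{d}}
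\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fsf}{\mathfrak{sf}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\mot}{\mathsf{M}}
\newcommand{\Fp}{\bF_{\!\fp}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\title{\bf Special Functions, Periods and Gauss-Thakur Sums:\\ an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gazda and Maurischat proved that the module of special functions of an Anderson $A$-module is isomorphic to its period lattice multiplied by a different ideal, and that the values of these functions at algebraic points are Gauss-Thakur sums.

We give short proofs of both theorems, for every coefficient ring and every Anderson module, abelian or not and uniformizable or not. The isomorphism is an explicit series. Its bijectivity needs only a pair of trace-dual bases and the local invertibility of the exponential. The Gauss-Thakur sums then arise from the finite Fourier expansion of a character.
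\end{abstract}

\section{Introduction}

\paragraph{Special functions}
Let $\CC$ be the Carlitz module over $\bF(\theta)$, where $\bF$ is a finite field, and let $\tilde\pi$ be its period. The Anderson-Thakur function
\[ \omega(t)=\sum_{n\geq 0}\exp_\CC\left(\frac{\tilde\pi}{\theta^{n+1}}\right)t^n \]
lists the values of the one-parameter subgroup $x\mapsto\exp_\CC(x(\theta)\tilde\pi)$ at the functions $x=t^{-n-1}$. These functions are dual to the monomials $t^n$ for the pairing which takes the coefficient of $t^{-1}$ in a product. Our proofs come from reading every special function in this way.

Let $A$ be the ring of functions regular outside one closed point of a curve over $\bF$, let $K$ be its fraction field, and let $E$ be an Anderson $A$-module with period lattice $\Lambda_E$. The ring $A$ acts on both factors of $A\hat\otimes E(\CI)$. The elements on which these actions agree form the module $\fsf(E)$ of special functions.

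\paragraph{Relation to the period lattice}
Choose $u\in A$ with $K/\bF(u)$ finite and separable. Let $a_1,\dots,a_m$ be a basis of $A$ over $\bF[u]$, and let $a_1^*,\dots,a_m^*\in K$ be its dual basis for the trace form. The main theorem of Gazda and Maurischat \cite{GM21}, whose lettering we keep, can be stated as follows.

\begin{TheoremB}[Theorem \ref{lattice}]
For every Anderson $A$-module $E$, the map
\[ \delta_u:\fd_{A/\bF[u]}\cdot\Lambda_E\longrightarrow\fsf(E),\qquad
\lambda\longmapsto\sum_{n\geq0}\sum_{i=1}^m u^na_i\otimes\exp_E\left(u^{-n-1}a_i^*\lambda\right) \]
is an isomorphism of $A$-modules, where $\fd_{A/\bF[u]}$ is the different.
\end{TheoremB}

We check in Proposition \ref{same} that $\delta_u$ is the very map constructed in \cite{GM21}. To prove the theorem, we pair a special function $\omega$ with the elements $x$ of $K$ by a residue. The resulting map $K\to E(\CI)$ is $A$-linear, so the logarithm lifts it to a linear map from $K$ to the Lie algebra. Such a map is given by a single vector $\lambda$, whence
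\begin{equation}\label{eq:intro}
\pair{\omega}{x}=\exp_E(x\lambda)\qquad\forall x\in K.
\end{equation}
Letting $x$ run through the inverse different shows that $\lambda\in\fd_{A/\bF[u]}\cdot\Lambda_E$. Taking $x=u^{-n-1}a_i^*$ gives the coefficients of $\omega$.

\medskip

Let us compare this with the earlier arguments. The proof in \cite{GM21} extends the case $A=\bF[t]$ of \cite{Mau18}. It solves the equation for $u$ alone, using the snake lemma and a surjectivity argument. It then imposes the remaining equations through a description of the different inside $A\otimes_{\bF[u]}A$, which rests on two theorems on differents. Gazda \cite[\S2.2]{Gaz26} has recently recast part of this algebraic step in terms of the dual of $A$. The inverse map is interpreted in \cite{GM22} as a residue, after meromorphic continuation.

A second proof is due to Ferraro \cite[Sect.~2--3]{Fer25}, who regards special functions as continuous $A$-linear maps on the Pontryagin dual of $A$ and expands them along dual bases. We owe this point of view to him. His proof extends the action on the Lie algebra continuously to the completion $K_\infty$, and uses the finite rank of $\Lambda_E$ to find the maximal compact submodule of $\Lie_E(\CI)/\Lambda_E$. It concludes by Pontryagin duality and the residue duality theorem. Non-uniformizable modules are treated separately.

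Closest to ours is the work of Hu, Yau and Yu \cite[Sect.~5]{HYY26} on Drinfeld modules of rank one. They construct special functions by residue duality and invert the construction by a stabilized logarithm. That device, which is our Lemma \ref{log}, goes back to Anderson's division sequences (see \cite{And86}, \cite{HJ20}) and also occurs in \cite{Mau18} and \cite{GM21}.

Our contribution is to show that this one lemma suffices, in every rank and dimension. The elements $u^{-n-1}a_i^*$ already lie in $K$ and recover all coefficients of $\omega$. We therefore need no topology on $K$, no duality theorem and no structure theorem for $\Lambda_E$, and the different enters only through its definition.

\paragraph{Gauss-Thakur sums}
Angl\`es and Pellarin \cite[Thm.~2.9]{AP15} expressed the values of $\omega(t)$ at roots of unity by Thakur's Gauss sums \cite{Tha88}. The generalization in \cite{GM21} is also a direct consequence of \eqref{eq:intro}.

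\begin{TheoremC}[Theorem \ref{values}]
Let $\fp$ be a maximal ideal of $A$, let $u\in A$ be a uniformizer at $\fp$, and let $z\in\fp^{-1}$ satisfy $uz\equiv1\bmod\fp$. Let $\chi:A\to A/\fp$ be a homomorphism of $\bF$-algebras with kernel $\fp$. Then, for all $\lambda\in\fd_{A/\bF[u]}\cdot\Lambda_E$,
\[ (\chi\hat\otimes\id)(\delta_u(\lambda))=-\sum_{y\in(A/\fp)^\times}\chi(y)^{-1}\otimes\exp_E(yz\lambda). \]
\end{TheoremC}

Section \ref{sec:setting} recalls the definitions, and Section \ref{sec:sf} contains the proof of Theorem B. In Section \ref{sec:gauss} we write $\chi$ in terms of residues, and in Section \ref{sec:values} we deduce Theorem C. No result of \cite{GM21} is used.

\section{Setting}\label{sec:setting}

Let $\bF$ have $q$ elements and characteristic $p$. Unlabeled tensor products are over $\bF$. Let $K$ be the function field of a smooth projective geometrically irreducible curve over $\bF$, let $\infty$ be a closed point, and let $A\subset K$ consist of the functions with no other pole. We write $\CI$ for a completed algebraic closure of $K_\infty$ and $\ell:K\to\CI$ for the inclusion.

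Throughout, $E$ is an \emph{Anderson $A$-module} over a field $L$ with $K\subseteq L\subseteq\CI$. This is an $\bF$-vector space scheme isomorphic to $\bG_{a,L}^d$, with an action of the $\bF$-algebra $A$, such that each $\partial a-\ell(a)$ is nilpotent on the Lie algebra. As $\partial a$ is invertible for $a\neq0$, the action $\partial$ makes $\Lie_E(\CI)$ a $K$-vector space. For $x\in K$ and $v\in\Lie_E(\CI)$, the product $xv$ always refers to this structure. Multiplication by $x$ is $\CI$-linear, hence continuous.

We fix coordinates $\kappa:E\cong\bG_{a,L}^d$ and give $E(\CI)$ and $\Lie_E(\CI)$ the maximum norms. The \emph{exponential} is the $A$-linear map $\exp_E:\Lie_E(\CI)\to E(\CI)$ given in coordinates by an everywhere convergent series $v+\sum_{n\geq1}e_n\tau^n(v)$, where the $e_n$ are matrices and $\tau$ raises entries to the $q$-th power (see \cite[Sect.~8.6]{BH07}). The \emph{period lattice} is $\Lambda_E:=\ker\exp_E$. We need two standard facts.

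\begin{Lemma}\label{basic}
\begin{enumerate}[label=$(\arabic*)$]
\item The exponential is continuous, and restricts to an isometric bijection between small balls around $0$. We denote the inverse of this restriction by $\log_E$.
\item If $u\in A\setminus\bF$ and $v\in\Lie_E(\CI)$, then $u^{-n}v\to0$ as $n\to\infty$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The $e_n$ are bounded, so the additive map $\exp_E-\id$ is a contraction of a small ball in $\CI^d$. This gives (1). For $p^s\geq d$, the element $u^{p^s}$ acts as the scalar $\ell(u)^{p^s}$, and $|\ell(u)|>1$. This gives (2).
\end{proof}

\paragraph{Gauss completions}
Let $E(\bT):=A\hat\otimes E(\CI)$ be the completion of $A\otimes E(\CI)$ for the Gauss norm. Given any $\bF$-basis $\cB$ of $A$, its elements are the series
\[ \omega=\sum_{b\in\cB}b\otimes\omega_b,\qquad\omega_b\in E(\CI),\quad\omega_b\to0, \]
and $\|\omega\|=\max_b|\omega_b|$. By the ultrametric inequality, this does not depend on $\cB$. An element $a\in A$ gives two continuous operators: $a\otimes1$ multiplies the first factor by $a$, and $1\otimes a$ applies $a$ to each $\omega_b$. The Tate algebra $\bT:=A\hat\otimes\CI$ is defined likewise.

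\section{Special functions}\label{sec:sf}

\begin{Definition}
The $A$-module of \emph{special functions} of $E$ is
\[ \fsf(E):=\{\omega\in E(\bT)\mid\forall a\in A:\ (a\otimes1)\omega=(1\otimes a)\omega\}. \]
\end{Definition}

\subsection{The residue pairing}

Let $u\in A$ be \emph{separating}, meaning that $K/\bF(u)$ is finite and separable, and let $\tr$ be the trace of this extension. The ring $A$ is the integral closure of $\bF[u]$ in $K$, so it has an $\bF[u]$-basis $a_1,\dots,a_m$. Define $a_j^*\in K$ by $\tr(a_ia_j^*)=\delta_{ij}$. By definition, the different $\fd=\fd_{A/\bF[u]}$ is the inverse of the fractional ideal
\[ \fd^{-1}=\{x\in K\mid\tr(xA)\subseteq\bF[u]\}=\bigoplus_i\bF[u]\,a_i^*. \]
Since $\fd\fd^{-1}=A$, we have
\begin{equation}\label{eq:dL}
\fd\cdot\Lambda_E=\{\lambda\in\Lie_E(\CI)\mid\forall x\in\fd^{-1}:\ \exp_E(x\lambda)=0\}.
\end{equation}
From now on $\cB:=\{u^na_i\mid n\geq0,\ 1\leq i\leq m\}$. For $b=u^na_i$, we put $b^*:=u^{-n-1}a_i^*$.

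\begin{Definition}
For $x\in K$, let $\res(x)\in\bF$ be the coefficient of $u^{-1}$ in the expansion of $\tr(x)$ in $\bF(\!(u^{-1})\!)$. For $\omega\in E(\bT)$, set
\[ \pair{\omega}{x}:=\sum_{b\in\cB}\res(bx)\,\omega_b\ \in E(\CI). \]
\end{Definition}

The sum converges because $\omega_b\to0$. The pairing is $\bF$-bilinear, and $|\pair{\omega}{x}|\leq\|\omega\|$.

\begin{Lemma}\label{pairing}
Let $\omega\in E(\bT)$ and $x\in K$.
\begin{enumerate}[label=$(\arabic*)$]
\item $\pair{(a\otimes1)\omega}{x}=\pair{\omega}{ax}$ and $\pair{(1\otimes a)\omega}{x}=a\pair{\omega}{x}$ for all $a\in A$.
\item $\pair{\omega}{b^*}=\omega_b$ for all $b\in\cB$, and $\pair{\omega}{x}=0$ if $x\in\fd^{-1}$.
\item $\pair{\omega}{u^{-n}x}\to0$ as $n\to\infty$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (1) holds for elementary tensors, as $\pair{c\otimes e}{x}=\res(cx)e$, and extends by additivity and continuity. Part (2) follows from $\tr(u^ka_j\cdot u^{-n-1}a_i^*)=\delta_{ij}u^{k-n-1}$ and $\tr(\fd^{-1})\subseteq\bF[u]$. For (3), note that $\res(bu^{-n}x)$ is the coefficient of $u^{n-1}$ in $\tr(bx)$. For each $b$ it vanishes when $n$ is large, and only finitely many $|\omega_b|$ exceed a given $\varepsilon>0$.
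\end{proof}

\subsection{Relation to the period lattice}

\begin{Lemma}\label{log}
Let $\gamma:K\to E(\CI)$ be an $A$-linear map such that $\gamma(u^{-n}x)\to0$ for every $x\in K$. Then there is $\lambda\in\Lie_E(\CI)$ with $\gamma(x)=\exp_E(x\lambda)$ for all $x\in K$.
\end{Lemma}
\begin{proof}
Fix $x\in K$. The vector $v_n(x):=\log_E\gamma(u^{-n}x)$ is defined for large $n$ and tends to $0$. For $a\in A$, the vectors $v_n(ax)$ and $av_n(x)$ both tend to $0$ and have the same exponential. By Lemma \ref{basic}(1),
\begin{equation}\label{eq:lin}
v_n(ax)=av_n(x)\qquad\text{for all large }n.
\end{equation}
In particular $v_n(x)=v_{n+1}(ux)=uv_{n+1}(x)$ for large $n$, so the sequence $u^nv_n(x)$ is eventually constant. Call its final value $\tilde\gamma(x)$. Then $\exp_E\tilde\gamma(x)=u^n\gamma(u^{-n}x)=\gamma(x)$.

The map $\tilde\gamma$ is additive because $\log_E$ is, and it is $A$-linear by \eqref{eq:lin}. An $A$-linear map between $K$-vector spaces is $K$-linear. Hence $\tilde\gamma(x)=x\lambda$ with $\lambda=\tilde\gamma(1)$.
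\end{proof}

\begin{Theorem}\label{lattice}
The map
\[ \delta_u:\fd\cdot\Lambda_E\longrightarrow\fsf(E),\qquad\lambda\longmapsto\sum_{b\in\cB}b\otimes\exp_E(b^*\lambda) \]
is an isomorphism of $A$-modules, and
\begin{equation}\label{eq:key}
\pair{\delta_u(\lambda)}{x}=\exp_E(x\lambda)\qquad\forall x\in K.
\end{equation}
\end{Theorem}
\begin{proof}
1. \textbf{The series defines an injective map to $E(\bT)$.}
By Lemma \ref{basic}(2), $b^*\lambda\to0$, so the series converges. It is additive in $\lambda$. If it vanishes, then Lemma \ref{basic}(1) gives $b^*\lambda=0$ for almost all $b$, so $\lambda=0$.

\smallskip\noindent
2. \textbf{The element $\omega=\delta_u(\lambda)$ is special.}
Consider the $\bF$-linear maps $x\mapsto\pair{\omega}{x}$ and $x\mapsto\exp_E(x\lambda)$. By Lemma \ref{pairing}(2) and \eqref{eq:dL}, they agree on each $b^*$ and both vanish on $\fd^{-1}$. They therefore agree on the $\bF$-span of these elements, which is the $A$-module $\bigoplus_i\bF[u,u^{-1}]a_i^*=\fd^{-1}[u^{-1}]$. So, for $a\in A$, the coefficient of $b$ in $(a\otimes1)\omega$ is
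\[ \pair{\omega}{ab^*}=\exp_E(ab^*\lambda)=a\,\omega_b. \]
Thus $(a\otimes1)\omega=\delta_u(a\lambda)=(1\otimes a)\omega$, which also shows that $\delta_u$ is $A$-linear.

\smallskip\noindent
3. \textbf{Every special function $\omega$ is in the image.}
By parts (1) and (3) of Lemma \ref{pairing}, the map $x\mapsto\pair{\omega}{x}$ satisfies the hypotheses of Lemma \ref{log}. Hence there is $\lambda$ with $\pair{\omega}{x}=\exp_E(x\lambda)$ for all $x\in K$. Taking $x\in\fd^{-1}$ gives $\lambda\in\fd\cdot\Lambda_E$ by \eqref{eq:dL}. Taking $x=b^*$ gives $\omega=\delta_u(\lambda)$. As $\delta_u$ is injective, this proves \eqref{eq:key} too.
\end{proof}

\subsection{Comparison with the original construction}

Theorem B is now proved, and we verify that our map is the one of \cite[Thm.~3.11]{GM21}. Let $D\subseteq A\otimes_{\bF[u]}\Lambda_E$ be the submodule on which the two actions of $A$ agree, and let $\mu:D\to\Lambda_E$ be multiplication. Gazda and Maurischat define their isomorphism as $\tilde\delta_u\circ\mu^{-1}$, where
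\[ \tilde\delta_u(\xi)=(\id\hat\otimes\exp_E)\left((1\otimes\partial u-u\otimes1)^{-1}\xi\right) \]
is computed on any lift of $\xi$ to $A\otimes\Lambda_E$.

\begin{Proposition}\label{same}
The map $\mu$ is a bijection from $D$ onto $\fd\cdot\Lambda_E$, and $\tilde\delta_u\circ\mu^{-1}=\delta_u$.
\end{Proposition}
\begin{proof}
As in \cite[\S2.2]{Gaz26}, we view tensors as linear maps. Sending $c\otimes\nu$ to $x\mapsto\tr(cx)\nu$ identifies $A\otimes_{\bF[u]}\Lambda_E$ with $\Hom_{\bF[u]}(\fd^{-1},\Lambda_E)$, the inverse being $h\mapsto\sum_ia_i\otimes h(a_i^*)$. The submodule $D$ corresponds to the $A$-linear maps, that is, to the maps $x\mapsto x\lambda$ with $\lambda\in\fd\cdot\Lambda_E$. So $D$ consists of the tensors $\xi_\lambda=\sum_ia_i\otimes a_i^*\lambda$.

Computing the trace of multiplication by $x\in K$ in the basis $(a_i)$ gives $\tr(x)=\sum_i\tr(xa_ia_i^*)$. Hence $\sum_ia_ia_i^*=1$, and $\mu(\xi_\lambda)=\lambda$. Finally, the geometric series $(1\otimes\partial u-u\otimes1)^{-1}=\sum_{n\geq0}u^n\otimes(\partial u)^{-n-1}$ gives $\tilde\delta_u(\xi_\lambda)=\delta_u(\lambda)$.
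\end{proof}

\begin{Remark}
Theorem A of \cite{GM21}, on the motive $\mot=\Hom_{\bF,L}(E,\bG_{a,L})$, is independent of the above. We recall the argument for completeness and claim nothing new for it. The coordinates $\kappa_1,\dots,\kappa_d$ are an $L\{\tau\}$-basis of $\mot$. Hence $\omega\mapsto(f\mapsto(\id\hat\otimes f)(\omega))$ is a bijection $E(\bT)\to\Hom_{L\{\tau\}}(\mot,\bT)$, both sides being $\bT^d$. It turns $1\otimes a$ and $a\otimes1$ into the actions of $a$ on the source and on the target. So it identifies $\fsf(E)$ with the $\tau$-equivariant $\bT$-linear forms on $\mot_\bT=\mot\otimes_{A\otimes L}\bT$. If $E$ is abelian and uniformizable, then $\mot_\bT=H_B\otimes_A\bT$, where $H_B$ is the module of $\tau$-invariants \cite[Thm.~5.28]{HJ20}. As $\bT^\tau=A$, this yields $\fsf(E)\cong\Hom_A(H_B,A)$.
\end{Remark}

\section{Gauss-Thakur sums}\label{sec:gauss}

Let $\fp$ be a maximal ideal of $A$ whose residue field $\Fp$ has degree $d_\fp$ over $\bF$. Let $\chi:A\to\Fp$ be a homomorphism of $\bF$-algebras with kernel $\fp$.

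\begin{Definition}
An \emph{additive character} is an $A$-linear map $\psi:A/\fp\to E(\CI)$. Its \emph{Gauss-Thakur sum} is
\[ g(\chi,\psi):=-\sum_{y\in(A/\fp)^\times}\chi(y)^{-1}\otimes\psi(y)\ \in\Fp\otimes E(\CI). \]
We write $G(E,\chi)$ for the subspace of $\Fp\otimes E(\CI)$ on which $1\otimes a=\chi(a)\otimes1$ for all $a\in A$.
\end{Definition}

For $a\in A$, let $\tr_\fp(a)\in\bF$ be the trace of the class of $a$ in $\Fp$. The first lemma below expresses $\chi$ through $\tr_\fp$. It is the usual Fourier inversion on $\Fp^\times$, a tool already used in \cite{Tha88}. The second expresses $\tr_\fp$ through $\res$.

\begin{Lemma}\label{fourier}
For all $a\in A$, one has $\chi(a)=-\sum_{y\in(A/\fp)^\times}\chi(y)^{-1}\tr_\fp(ya)$.
\end{Lemma}
\begin{proof}
As $\chi$ induces an element of the Galois group of $\Fp/\bF$, we have $\tr_\fp=\sum_{0\leq k<d_\fp}\chi^{q^k}$. So the right-hand side is $-\sum_k\chi(a)^{q^k}\sum_y\chi(y)^{q^k-1}$. The inner sum is $-1$ for $k=0$. It is $0$ for the other $k$, because then $0<q^k-1<|\Fp^\times|$.
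\end{proof}

A uniformizer at $\fp$ is not a $p$-th power in $K$, and is therefore separating.

\begin{Lemma}\label{trace}
Assume that $u\in A$ is a uniformizer at $\fp$, and let $z\in\fp^{-1}$ satisfy $uz\equiv1\bmod\fp$. Then
\begin{equation}\label{eq:z}
\res(az)=\tr_\fp(a)\qquad\forall a\in A.
\end{equation}
\end{Lemma}
\begin{proof}
Put $c=auz\in A$. Then $\res(az)=\res(u^{-1}c)$ is the constant term of the polynomial $\tr(c)$. This is the trace of multiplication by $c$ on the $\bF$-vector space $A/uA$. Now $c$ kills the subspace $\fp/uA$, since $z\fp\subseteq A$, and it acts as $a$ on the quotient $A/\fp$.
\end{proof}

\section{Values of special functions at algebraic points}\label{sec:values}

The value of $\omega\in E(\bT)$ at $\chi$ is $(\chi\hat\otimes\id)(\omega)=\sum_b\chi(b)\otimes\omega_b$. Applying $\chi\hat\otimes\id$ to the equations that define $\fsf(E)$ shows that special functions have their values in $G(E,\chi)$.

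\begin{Theorem}\label{values}
Let $u$ be separating, and let $z\in K$ satisfy \eqref{eq:z}. For every $\lambda\in\fd\cdot\Lambda_E$, the formula $\psi_\lambda(y)=\exp_E(yz\lambda)$ defines an additive character, and the diagram
\[
\xymatrix@C+12mm{
\fd\cdot\Lambda_E\ar[r]^{\delta_u}\ar[dr]_{\lambda\mapsto g(\chi,\psi_\lambda)} & \fsf(E)\ar[d]^{\chi\hat\otimes\id}\\
& G(E,\chi)}
\]
commutes. By Lemma \ref{trace}, this contains Theorem C.
\end{Theorem}

\begin{Example}
Take $A=\bF[t]$, $E=\CC$ and $u=t$, so that $\fd=A$ and $\delta_t(\tilde\pi)=\omega(t)$. Let $P$ be the monic generator of $\fp$, and let $\chi$ be evaluation at a root $\zeta$ of $P$. The function $z=P'/P=\sum_{P(\eta)=0}(t-\eta)^{-1}$ satisfies \eqref{eq:z}, since the coefficient of $t^{-1}$ in $a(t)/(t-\eta)$ is $a(\eta)$. After the change of variable $y\mapsto y/P'$, the theorem becomes the formula of Angl\`es and Pellarin:
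\[ \omega(\zeta)=P'(\zeta)\,g(\chi,\psi),\qquad\text{where }\psi(y)=\exp_\CC(yP^{-1}\tilde\pi). \]
\end{Example}

\begin{proof}[Proof of Theorem \ref{values}]
Let $\omega=\delta_u(\lambda)$. For $y\in A$, equations \eqref{eq:key} and \eqref{eq:z} give
\[ \psi_\lambda(y)=\pair{\omega}{yz}=\sum_b\tr_\fp(yb)\,\omega_b. \]
So the $A$-linear map $\psi_\lambda$ vanishes on $\fp$. By Lemma \ref{fourier},
\[ \sum_b\chi(b)\otimes\omega_b=-\sum_{y\in(A/\fp)^\times}\chi(y)^{-1}\otimes\sum_b\tr_\fp(yb)\,\omega_b=g(\chi,\psi_\lambda).\qedhere \]
\end{proof}

\end{document}
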